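\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Thintro}{Theorem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Random matrix products without pivoting]{Limit theorems for products of random matrices under optimal moment assumptions, without pivoting}
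\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\og_n$ be a product of $n$ independent matrices whose common law is strongly irreducible and proximal. P\'eneau proved that the coefficients and the spectral radius of $\og_n$ obey a law of large numbers under a first moment assumption. He also proved that, with no moment assumption, $\og_n$ contracts the projective space at a deterministic exponential rate, with exponential bounds below that rate. We give a short proof of both theorems, over any local field and, for the second one, for singular matrices too.

The proof uses no pivotal times, no renewal structure and no local-to-global principle. We cut the product at any Schottky factor that is aligned with everything on its left and with everything on its right, and we repeat this in each piece. Reading a piece once from each end shows that it is exponentially unlikely that it cannot be cut.
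\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main results}

Fix $d\ge2$ and a probability measure $\nu$ on $\GL(E)$, where $E=\RR^d$ has canonical basis $(e_i)$. Let $(\gamma_k)$ be independent matrices of law $\nu$ and put $\og_n:=\gamma_0\cdots\gamma_{n-1}$. We denote by $s_1\ge s_2\ge\cdots$ the singular values of a matrix and by $\rho_1\ge\rho_2\ge\cdots$ the moduli of its eigenvalues. The remaining terminology is recalled in Paragraph~\ref{intro:def}. Our purpose is to give a simple proof of the following two theorems of P\'eneau~\cite{Pen24}.

\begin{Thintro}[Law of large numbers for the coefficients]\label{th:lln}
Suppose that $\nu$ is strongly irreducible and proximal, and that $\log^+\|\gamma_0\|$ and $\log^+\|\gamma_0^{-1}\|$ are integrable. There is a constant $\lambda_1$ such that, almost surely, for all $1\le i,j\le d$,
\[
\lim_{n\to\infty}\frac{\log|{}^te_i\og_ne_j|}{n}=\lim_{n\to\infty}\frac{\log\rho_1(\og_n)}{n}=\lambda_1 .
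\]
\end{Thintro}

\begin{Thintro}[Exponential contraction without moment condition]\label{th:contraction}
Suppose that $\nu$ is strongly irreducible and proximal. Then $\frac1n\log\frac{s_1}{s_2}(\og_n)$ converges almost surely to a constant $\lambda_{1,2}\in(0,+\infty]$. Moreover, there is a random line $\ell^\infty$ with the following property. For every $\alpha<\lambda_{1,2}$ there are $C,\beta>0$ such that, for all $n$ and all $v\in E\setminus\{0\}$,
\[
\PP\Big(\log\frac{s_1}{s_2}(\og_n)\le\alpha n\Big)\le Ce^{-\beta n},\qquad
\PP\big(\dist([\og_nv],\ell^\infty)\ge e^{-\alpha n}\big)\le Ce^{-\beta n}.
\]
\end{Thintro}

We prove them in the stronger forms that they take in \cite{Pen24}, stated below as Theorems~\ref{th:gap}--\ref{th:tail}. Section~\ref{sec:geom} contains the linear algebra and Section~\ref{sec:marks} locates Schottky factors in the random product. The argument that replaces the pivoting technique is in Section~\ref{sec:split}. The limit theorems are deduced in Section~\ref{sec:limit}. For Theorem~\ref{th:lln}, one only needs Lemma~\ref{lem:rankone}, Section~\ref{sec:marks}, Lemmas~\ref{lem:twoway} and~\ref{lem:trace}, and Paragraph~\ref{sec:tail}.

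\subsection{The free group toy model}

Consider $g=w_0h_1w_1\cdots h_rw_r$ in a free group. The $w_i$ are arbitrary fixed words, and the $h_i$ are independent and uniform in a set of $M$ letters, the generators and their inverses. Say that $h_i$ \emph{splits} $g$ if it cancels neither with the reduced form of the whole prefix $w_0h_1\cdots w_{i-1}$ nor with that of the whole suffix $w_i\cdots h_rw_r$.

When the letters are revealed from left to right, each one cancels with its prefix with conditional probability at most $1/M$. When they are revealed from right to left, the same holds for suffixes. If no letter splits $g$, then at least half of them cancel on the same side. This has probability at most $2^rM^{-r/2}=q^r$, where $q:=2/\sqrt M$.

Now remove a splitting letter, and do the same in the prefix and in the suffix for as long as possible. If $J$ is the set of indices removed, the reduced length of $g$ is at least $|J|$. For a fixed set $J_0$, the event $J=J_0$ requires that the pieces delimited by $J_0$, which are independent, have no splitting letter. Its probability is thus at most $q^{r-|J_0|}$. Summing over $J_0$ gives $\EE(x^{|g|})\le(x+q)^r$ for $0<x<1$. For $M>4$, this is linear escape with an exponential bound, uniformly in the $w_i$. We will see that the same proof works for matrices.

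\subsection{Notation and assumptions}\label{intro:def}

From now on $\KK$ is a local field and $E=\KK^d$. The norm on $E$ is Euclidean if $\KK=\RR$, Hermitian if $\KK=\CC$, and the maximum norm otherwise. Elements of $E$ are columns, elements of $E^*$ are rows, and matrices carry the operator norm. For non-zero $g\in\End(E)$ and non-zero $x,y\in E$, put
\[
\sigma(g):=\frac{s_2(g)}{s_1(g)}=\frac{\|\wedge^2g\|}{\|g\|^2},\qquad
\dist([x],[y]):=\frac{\|x\wedge y\|}{\|x\|\|y\|}=\min_{t\in\KK}\frac{\|x-ty\|}{\|x\|}.
\]
The second formula is the usual distance on the projective space $\proj(E)$. A matrix $g$ is \emph{proximal} if $\rho_1(g)>\rho_2(g)$, and its dominant eigenline is then denoted by $\mathcal E^+(g)$.

Let $\nu$ be a probability measure on $\End(E)$ and let $(\gamma_k)_{k\in\ZZ}$ be independent of law $\nu$. For $i\le j$ we write $\gamma_{i,j}:=\gamma_i\cdots\gamma_{j-1}$, so that $\gamma_{i,i}=\Id$ and $\og_n=\gamma_{0,n}$. As in \cite{Pen24}, the following is assumed throughout.
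\begin{itemize}
\item \emph{Strong irreducibility.} No finite union of proper subspaces of $E$, other than $\{0\}$, is mapped into itself by every element of $\supp\nu$. The same holds for the transposed matrices.
\item \emph{Proximality.} Some product of elements of $\supp\nu$ is proximal.
\item \emph{Positive eventual rank.} Almost surely, $\og_n\neq0$ for all $n$.
\end{itemize}
These assumptions are invariant under transposition. If $\nu(\GL(E))=1$, the third one is automatic. So is the second half of the first one, because an invertible map that preserves a finite union of subspaces permutes its components, hence also their annihilators.

A sequence of events is called \emph{exponentially rare} if the $n$-th one has probability at most $Ce^{-\beta n}$, for some $C,\beta>0$. Apart from elementary probability, we use two classical results.
\begin{itemize}
\item \emph{Kingman's theorem} \cite{Kin68}, \cite[Theorem~10.1]{Wal82}. Let $T$ be an ergodic probability preserving map. Let $Y_n$ take values in $[-\infty,\infty)$, with $Y_1^+$ integrable and $Y_{n+k}\le Y_n+Y_k\circ T^n$. Then $Y_n/n$ converges almost surely to a constant in $[-\infty,\infty)$. We also use its additive case, Birkhoff's theorem.
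\item \emph{Chernoff's bound.} Let $x_i\ge0$ be i.i.d.\ with a finite exponential moment and let $a>\EE(x_1)$. Then the events $x_1+\dots+x_n\ge an$ are exponentially rare.
\end{itemize}

\subsection{Contraction results without moment assumptions}

The first two statements below contain Theorem~\ref{th:contraction}.

\begin{Th}[Singular gap]\label{th:gap}
The sequence $-\frac1n\log\sigma(\og_n)$ converges almost surely to a constant $\lambda_{1,2}\in(0,+\infty]$. For each $\alpha<\lambda_{1,2}$, the events $-\log\sigma(\og_n)\le\alpha n$ are exponentially rare.
\end{Th}

\begin{Th}[Image of a vector]\label{th:image}
There is a random line $\ell^\infty$ such that, for each $\alpha<\lambda_{1,2}$, one can find $C,\beta>0$ with
\[
\PP\big(\dist([\og_nv],\ell^\infty)\ge e^{-\alpha n}\ \big|\ \og_nv\ne0\big)\le Ce^{-\beta n}
\qquad(n\ge0,\ v\in E\setminus\{0\}).
\]
\end{Th}

\begin{Th}[Dominant eigenline]\label{th:eigen}
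Let $0<\alpha<\lambda_{1,2}$. Outside exponentially rare events,
\[
\rho_2(\og_n)<e^{-\alpha n}\rho_1(\og_n)\quad\text{and}\quad\dist(\mathcal E^+(\og_n),\ell^\infty)<e^{-\alpha n}.
\]
\end{Th}

\subsection{Regularity results for invertible matrices}

For $g\in\GL(E)$ let $N(g):=\log(\|g\|\|g^{-1}\|)$. This function is non-negative and sub-additive. Since $fgv=\tr(gvf)$ for $f\in E^*$ and $v\in E$, the next theorem with $w=vf$ is the estimate of \cite{Pen24} for the coefficients.

\begin{Th}[Tails of the coefficients and of the spectral radius]\label{th:tail}
Suppose that $\nu(\GL(E))=1$. There are $C,\beta>0$ such that the function
\[
\zeta(t):=\sum_{k\ge1}Ce^{-\beta k}\,\PP\big(N(\gamma_0)>t/k\big)
\]
satisfies, for all $n\ge0$, all $t\ge0$ and all non-zero $w\in\End(E)$,
\[
\PP\Big(\log\frac{\|\og_n\|\|w\|}{|\tr(\og_nw)|}>t\Big)\le Ce^{-\beta n}+\zeta(t),
\qquad
\PP\Big(\log\frac{\|\og_n\|}{\rho_1(\og_n)}>t\Big)\le\zeta(t).
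\]
\end{Th}

\begin{proof}[Proof of Theorem~\ref{th:lln}]
By Kingman's theorem, $\frac1n\log\|\og_n\|$ converges almost surely to a constant $\lambda_1$, which is finite since $\|\og_n\|\ge\prod_{k<n}\|\gamma_k^{-1}\|^{-1}$. For each $\eta>0$,
\[
\sum_{n\ge1}\zeta(\eta n)\le\eta^{-1}\EE(N(\gamma_0))\sum_{k\ge1}Cke^{-\beta k}<\infty .
\]
Apply Theorem~\ref{th:tail} with $w=e_j{}^te_i$ and the Borel--Cantelli lemma. The non-negative quantities $\log(\|\og_n\|/|{}^te_i\og_ne_j|)$ and $\log(\|\og_n\|/\rho_1(\og_n))$ are almost surely $o(n)$.
\end{proof}

\begin{Cor}[Regularity of the law of $\ell^\infty$]
Suppose that $\nu(\GL(E))=1$. For every subspace $\{0\}\ne V\ne E$ and every $t\ge0$, we have $\PP(\dist(\ell^\infty,\proj(V))<e^{-t})\le\zeta(t)$. In particular, if $N(\gamma_0)\in\mathrm L^p$ for some $p>0$, then $\log\dist(\ell^\infty,\proj(V))$ is bounded in $\mathrm L^p$ uniformly in $V$.
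\end{Cor}

\begin{proof}
Take a unit vector $v$ and a unit form $f$ that vanishes on $V$. Then $|f\og_nv|/\|\og_n\|\le\dist([\og_nv],\proj(V))$, and $[\og_nv]\to\ell^\infty$ almost surely by Theorem~\ref{th:image}. Theorem~\ref{th:tail} and Fatou's lemma give the first claim. Integrating against $pt^{p-1}dt$ gives the second.
\end{proof}

\subsection{Background}

The law of large numbers for the norm is due to Furstenberg and Kesten \cite{FK60}. Guivarc'h and Raugi \cite{GR85} proved the almost sure convergence to $\ell^\infty$ and the simplicity of the top Lyapunov exponent. The quantitative theory was first developed under an exponential moment, starting with Le Page \cite{LP82}. Building on Benoist and Quint \cite{BQ16}, the law of large numbers was obtained under a second moment by Xiao, Grama and Liu \cite{XGL21} for the coefficients, and by Aoun and Sert \cite{AS21} for the spectral radius. All the statements above are due to P\'eneau \cite{Pen24}, except for the minor extension of Theorem~\ref{th:tail} from rank one to arbitrary $w$.

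\subsection{Comparison with the pivoting technique}

The proof in \cite{Pen24} adapts the pivotal times of Gou\"ezel \cite{Gou22}, which are also the tool used in \cite{Cho22,Pen26,FT26}. It establishes local-to-global lemmas for chains of aligned matrices. It then regroups the factors several times, the last time by a randomised backtracking algorithm, and determines the joint law of the resulting words. The outcome is a renewal decomposition of the whole trajectory, from which the limit theorems are derived.

We neither use nor reprove that decomposition. It carries more information than the limit theorems require (see \cite{Pen26} for other applications), and it works with a fixed Schottky parameter. We use that strong irreducibility makes this parameter as small as we wish, so that union bounds suffice. We work at a fixed time $n$, and we never need the law of the factors given the places where we cut. Nor do we need different cuts to be compatible, since each cut gives an inequality for $\sigma$ and these inequalities multiply.

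Several ingredients are borrowed. Schottky families go back to Abels, Margulis and Soifer \cite{AMS95}. Marking Schottky blocks in the walk is done in \cite{BMSS20,Gou22,Pen24}, and spacing them out to reach the exact escape rate is an idea of \cite{Gou22}. From \cite{Pen24} we take the pairing of blocks at the two ends of the product (see also \cite{Cho22}) and the form of the tail computation in Paragraph~\ref{sec:tail}. The combination of Kingman's theorem with a stopping time in Proposition~\ref{prop:as} is also adapted from there. What we have not met elsewhere is the two-way reading and the recursive splitting of Section~\ref{sec:split}.

\section{Inequalities for aligned matrices}\label{sec:geom}

For a non-zero $b\in E\cup\End(E)$, let $U(b)$ be the line spanned by the first column of $b$ of maximal norm. That column has norm at least $\|b\|/d$. For a vector, $U(b)=[b]$.

\begin{Lem}[Contraction]\label{lem:contract}
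Let $g\in\End(E)$. If $gx\neq0$ and $gy\neq0$, then
\begin{equation}\label{eq:dist}
\dist([gx],[gy])\le\sigma(g)\frac{\|g\|\|x\|}{\|gx\|}\frac{\|g\|\|y\|}{\|gy\|},
\qquad
\dist([gx],[gy])\le\frac{\|g\|\|x\|}{\|gx\|}\dist([x],[y]).
\end{equation}
If $b\in E\cup\End(E)$ and $\|gb\|\ge c\|g\|\|b\|>0$, then
\begin{gather}
\dist(U(gb),U(g))\le d^2c^{-1}\sigma(g),\label{eq:U}\\
\sigma(gb)\le c^{-2}\sigma(g)\sigma(b)\quad\text{when } b\in\End(E).\label{eq:sigma}
\end{gather}
\end{Lem}

\begin{proof}
The two inequalities in \eqref{eq:dist} come from the two formulas for $\dist$. We have $U(gb)=[gx]$ for a column $x$ of $b$ with $\|gx\|\ge(c/d)\|g\|\|x\|$, and $U(g)=[ge_i]$ with $\|ge_i\|\ge\|g\|/d$. So \eqref{eq:dist} gives \eqref{eq:U}. Finally, \eqref{eq:sigma} follows from $\|\wedge^2(gb)\|\le\|\wedge^2g\|\|\wedge^2b\|$.
\end{proof}

Let $0<\eps\le1$ and $\delta:=\eps^4/(8d)$. For a unit vector $u$ and a unit form $f$, let $S_\eps(u,f)$ be the set of matrices that have a scalar multiple $h$ with $\|h\|=1$ and $\|h-uf\|<\delta$. This is an open cone. On it $\sigma\le\delta$, because every plane meets $\ker f$.

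\begin{Lem}[Factors close to rank one]\label{lem:rankone}
Let $h\in S_\eps(u,f)$ and $h'\in S_\eps(u',f')$. Let $A,Y,Z\in\End(E)$ and $B\in E\cup\End(E)$.
\begin{enumerate}
\item\label{r:norm} If $\|Au\|\ge\eps\|A\|$ and $\|fB\|\ge\eps\|B\|$, then
\begin{equation}\label{eq:split}
\|AhB\|\ge\tfrac{\eps^2}{2}\|A\|\|h\|\|B\|.
\end{equation}
\item\label{r:sigma} If $A,B\in\End(E)\setminus\{0\}$ satisfy \eqref{eq:split}, then $\sigma(AhB)\le\frac14\sigma(A)\sigma(B)$.
\item\label{r:trace} If $\|Au\|\ge\eps\|A\|$, $|f'Yu|\ge\eps^2\|Y\|$ and $|fZu'|\ge\eps^2\|Z\|$, then $Q:=hZh'$ satisfies
\[
|\tr(QY)|\ge\tfrac{\eps^4}{2}\|Q\|\|Y\|\quad\text{and}\quad\|AQ\|\ge\tfrac{\eps^4}{2}\|A\|\|Q\|.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Rescale $h$ and $h'$ as in the definition of $S_\eps$. Since $\|AufB\|=\|Au\|\|fB\|$, we get $\|AhB\|\ge(\eps^2-\delta)\|A\|\|B\|$, which gives \eqref{r:norm}. As for \eqref{eq:sigma}, inequality \eqref{eq:split} implies $\sigma(AhB)\le4\eps^{-4}\delta\,\sigma(A)\sigma(B)$, which gives \eqref{r:sigma}.

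For \eqref{r:trace}, note that $\|Q\|\le\|Z\|$ and $\|Q-(fZu')uf'\|\le2\delta\|Z\|$. As $\tr(uf'Y)=f'Yu$ and $|\tr|\le d\|\cdot\|$, we obtain
\[
|\tr(QY)|\ge(\eps^4-2d\delta)\|Z\|\|Y\|,\qquad\|AQ\|\ge(\eps^3-2\delta)\|A\|\|Z\|.\qedhere
\]
\end{proof}

\section{Schottky factors in the random product}\label{sec:marks}

\subsection{Construction of a Schottky family}

\begin{Lem}\label{lem:schottky}
Let $0<q<1$. There are $\eps\in(0,1]$, integers $m,M\ge1$, unit vectors $u_1,\dots,u_M$ and unit forms $f_1,\dots,f_M$ with the following properties. Each set $S_i:=S_\eps(u_i,f_i)$ has $\PP(\og_m\in S_i)>0$. For all $A\in\End(E)$ and $B\in E\cup\End(E)$,
\begin{equation}\label{eq:schottky}
\#\{i:\|Au_i\|<\eps\|A\|\}\le\tfrac{q^2}{12}M,\qquad
\#\{i:\|f_iB\|<\eps\|B\|\}\le\tfrac{q^2}{12}M.
\end{equation}
\end{Lem}

\begin{proof}
Let $\Gamma$ be the set of finite products of elements of $\supp\nu$, including $\Id$. Let $g\in\Gamma$ be a proximal product of length $k$. Suitable scalar multiples of $g^n$ converge to a rank one projection $uf$.

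The orbit $\Gamma u$ lies in no finite union of proper subspaces. Indeed, the finite unions of subspaces that contain $\Gamma u$ are Zariski closed and their family is stable under finite intersections, so there is a smallest one, $W$. The preimage of $W$ under any $a\in\Gamma$ is in the same family, hence $aW\subset W$. By strong irreducibility, $W$ is not a finite union of proper subspaces.

We can therefore choose inductively $a_1,a_2,\ldots\in\Gamma$ such that any $d$ of the vectors $a_iu$ form a basis. Likewise we choose $b_1,b_2,\ldots\in\Gamma$ such that any $d$ of the forms $fb_i$ form a basis. Write $a_i$ and $b_i$ as words in $\supp\nu$, of total length $n_i$. Keep $M\ge12d/q^2$ indices for which the $n_i$ are congruent modulo $k$, and let $u_i$ and $f_i$ be unit multiples of $a_iu$ and $fb_i$.

The norm of a linear map is at most a constant times the largest norm of its values on a given basis. So for small $\eps$, both sets in \eqref{eq:schottky} have fewer than $d$ elements, for all $A$ and $B$. Fix such an $\eps$. If $m$ is large and congruent to the $n_i$ modulo $k$, then $a_ig^{(m-n_i)/k}b_i$ lies in the open set $S_i$ for every $i$. It is a product of $m$ elements of $\supp\nu$, so $\PP(\og_m\in S_i)>0$.
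\end{proof}

\subsection{Marked blocks}

Given $q$, fix the data of Lemma~\ref{lem:schottky} and put $p:=\min_i\PP(\og_m\in S_i)$. Divide the non-negative integers into \emph{blocks} $[k,k+m)$, where $k$ is a multiple of $m$. Independently for each block, draw a uniform \emph{label} $\iota\in\{1,\dots,M\}$. If $\gamma_{k,k+m}\in S_\iota$, \emph{mark} the block with probability $p/\PP(\og_m\in S_i)$, where $i$ is the value of $\iota$. Otherwise leave it unmarked.

The blocks, with their matrices, labels and marks, are i.i.d. A block is marked and has label $i$ with probability $p/M$. Let $\MM$ be the set of marked blocks. We will use only the following facts.
\begin{itemize}
\item Each block belongs to $\MM$ with probability $p$, independently of the others.
\item Given $\MM$, the blocks are independent. A marked block has a uniform label $\iota$, and its product lies in $S_\iota$.
\end{itemize}

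\section{Splitting a random product}\label{sec:split}

\subsection{Reading in both directions}

\begin{Lem}\label{lem:twoway}
Let $\xi_1,\dots,\xi_r$ be random variables. Let $F_i$ be an event determined by $\xi_1,\dots,\xi_i$ and $G_i$ an event determined by $\xi_i,\dots,\xi_r$. Suppose that for all $i$,
\[
\PP(F_i\mid\xi_1,\dots,\xi_{i-1})\le q^2/4,\qquad\PP(G_i\mid\xi_{i+1},\dots,\xi_r)\le q^2/4.
\]
Then $\PP\big(\bigcap_{i=1}^r(F_i\cup G_i)\big)\le q^r$.
\end{Lem}

\begin{proof}
The event is the union, over the $2^r$ sets $I\subset\{1,\dots,r\}$, of the intersection of $\bigcap_{i\in I}F_i$ and $\bigcap_{i\notin I}G_i$. By successive conditioning, these two events have probabilities at most $(q/2)^{2|I|}$ and $(q/2)^{2(r-|I|)}$. One of these numbers is at most $(q/2)^r$.
\end{proof}

\begin{Def}
Let $b\in E\cup\End(E)$. A marked block $[k,k+m)\subset[i,j)$ \emph{splits} $\gamma_{i,j}b$ if \eqref{eq:split} holds with $A=\gamma_{i,k}$, $h=\gamma_{k,k+m}$ and $B=\gamma_{k+m,j}b$. When $b=\Id$, we say that it splits $\gamma_{i,j}$.
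\end{Def}

In the next two statements we condition on $\MM$, and the choice of blocks may depend on $\MM$.

\begin{Lem}[One cut]\label{lem:onecut}
Fix $b\in E\cup\End(E)$ and choose $r$ marked blocks in an interval $[i,j)$. Given $\MM$, the probability that none of them splits both $\gamma_{i,j}$ and $\gamma_{i,j}b$ is at most $q^r$.
\end{Lem}

\begin{proof}
Condition also on all the other blocks, and let $\xi_1,\dots,\xi_r$ be the chosen ones from left to right. Consider a chosen block $[k,k+m)$, with label $\iota$. Let $F$ be the event $\|\gamma_{i,k}u_\iota\|<\eps\|\gamma_{i,k}\|$. Let $G$ be the event that $\|f_\iota B\|<\eps\|B\|$ for $B=\gamma_{k+m,j}$ or for $B=\gamma_{k+m,j}b$. The matrix $\gamma_{i,k}$ is determined by the blocks on the left, and the two matrices $B$ by those on the right. So by \eqref{eq:schottky}, Lemma~\ref{lem:twoway} applies. If neither $F$ nor $G$ occurs, the block splits both products by Lemma~\ref{lem:rankone}\eqref{r:norm}.
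\end{proof}

\subsection{Recursive splitting}

\begin{Th}[Splitting]\label{th:split}
Choose $r$ marked blocks in $[0,n)$ and write $\og_n=w_0h_1w_1\cdots h_rw_r$, where $h_1,\dots,h_r$ are the products over these blocks. There is a random set $J\subset\{1,\dots,r\}$ such that
\begin{equation}\label{eq:J}
\sigma(\og_n)\le4^{-|J|}\prod_{i\,:\,i,\,i+1\in J}\sigma(w_i)
\end{equation}
almost surely, and $\PP(J=J_0\mid\MM)\le q^{r-|J_0|}$ for every $J_0\subset\{1,\dots,r\}$.
\end{Th}

\begin{proof}
Start with the single interval $[0,n)$. As long as some chosen block splits the product over the current interval that contains it, remove the leftmost such block. This replaces that interval by two intervals, possibly empty. Let $J$ be the set of indices of the blocks removed when the procedure stops.

By Lemma~\ref{lem:rankone}\eqref{r:sigma}, applied at each removal, $\sigma(\og_n)$ is at most $4^{-|J|}$ times the product of the values of $\sigma$ over the final intervals. If $i$ and $i+1$ are in $J$, then $w_i$ is the product over one of these intervals. Since $\sigma\le1$, we get \eqref{eq:J}.

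Now fix $J_0$. Removing the blocks indexed by $J_0$ leaves fixed disjoint intervals, which contain $r-|J_0|$ chosen blocks in total. If $J=J_0$, then in each of these intervals no chosen block splits the product. Given $\MM$, these events are independent, and Lemma~\ref{lem:onecut} bounds the product of their probabilities by $q^{r-|J_0|}$.
\end{proof}

\subsection{Cutting near both ends}

Take $q=1/4$ and put $c:=\eps^4/2$. For $w\in\End(E)$, let $R_n(w)$ be the least value of $\max\{k,n-l\}$ over the pairs $0\le k\le l\le n$ such that
\begin{equation}\label{eq:pair}
|\tr(\og_nw)|\ge c\,\|\gamma_{k,l}\|\,\|\gamma_{l,n}w\gamma_{0,k}\|
\quad\text{and}\quad
\|\gamma_{0,l}\|\ge c\,\|\gamma_{0,k}\|\,\|\gamma_{k,l}\|.
\end{equation}
We set $R_n(w):=\infty$ if there is no such pair. The second inequality is needed only for Theorem~\ref{th:eigen}.

\begin{Lem}\label{lem:trace}
There are $C,\beta>0$ such that for all $w$, all $n,j\ge0$ and all $0\le t\le n/2$,
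\[
\PP(R_n(w)>t\mid\gamma_j)\le Ce^{-\beta t}.
\]
\end{Lem}

\begin{proof}
For $1\le i\le t/m$, pair the $i$-th block of $[0,n)$ with the $i$-th complete block counted from the right. These blocks are all distinct. Discard the pair that contains $j$, if there is one. Among the others, keep the pairs in which both blocks are marked. Their number $r$ is independent of $\gamma_j$, and is binomial with parameter $p^2$ and at least $t/m-2$ trials.

Condition on $\MM$ and on all blocks outside the kept pairs. Let $\xi_1,\dots,\xi_r$ be the kept pairs, from the outermost to the innermost. Consider one of them, made of $[k,k+m)$ and $[l-m,l)$, with independent uniform labels $\iota$ and $\iota'$. Note that $\max\{k,n-l\}\le t$. The matrices $A:=\gamma_{0,k}$ and $Y:=\gamma_{l,n}w\gamma_{0,k}$ are determined by the pairs outside it, and $Z:=\gamma_{k+m,l-m}$ by the pairs inside it. Put
\begin{align*}
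F&:=\{\|Au_\iota\|<\eps\|A\|\}\cup\{|f_{\iota'}Yu_\iota|<\eps^2\|Y\|\},\\
G&:=\{|f_\iota Zu_{\iota'}|<\eps^2\|Z\|\}.
\end{align*}
The inequality $|f_{\iota'}Yu_\iota|<\eps^2\|Y\|$ forces $\|Yu_\iota\|<\eps\|Y\|$ or $|f_{\iota'}Yu_\iota|<\eps\|Yu_\iota\|$, and similarly for $Z$. By \eqref{eq:schottky}, $F$ has probability at most $3q^2/12$ given the outer pairs, and $G$ has probability at most $2q^2/12$ given the inner pairs.

If neither $F$ nor $G$ occurs, Lemma~\ref{lem:rankone}\eqref{r:trace} gives \eqref{eq:pair}, because $\tr(\og_nw)=\tr(\gamma_{k,l}Y)$. By Lemma~\ref{lem:twoway},
\[
\PP(R_n(w)>t\mid\gamma_j)\le\EE(4^{-r})\le(1-3p^2/4)^{t/m-2}.\qedhere
\]
\end{proof}

\section{Limit theorems}\label{sec:limit}

We take $q=1/4$ everywhere except in Paragraph~\ref{sec:sharp}.

\subsection{Estimates for the coefficients and the spectral radius}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
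Let $I_k$ be the set of $j\in[0,n)$ such that $j<k$ or $j\ge n-k$. Put
\[
T:=\min\{R_n(w),\lfloor n/2\rfloor+1\},\qquad D:=\log\frac dc,\qquad\Sigma:=D+\sum_{j\in I_T}N(\gamma_j).
\]
Suppose that $R_n(w)\le n/2$, and let $(k,l)$ realise $R_n(w)$. We have $\|\og_n\|\le\|\gamma_{0,k}\|\|\gamma_{k,l}\|\|\gamma_{l,n}\|$ and $\|w\|\le\|\gamma_{l,n}^{-1}\|\|\gamma_{l,n}w\gamma_{0,k}\|\|\gamma_{0,k}^{-1}\|$. So \eqref{eq:pair} gives
\[
\log\frac{d\,\|\og_n\|\|w\|}{|\tr(\og_nw)|}\le D+N(\gamma_{0,k})+N(\gamma_{l,n})\le\Sigma .
\]
For $w=\Id$, this yields $\log(\|\og_n\|/\rho_1(\og_n))\le\Sigma$, because $|\tr|\le d\rho_1$. The last bound also holds when $R_n(\Id)>n/2$, since then $I_T=[0,n)$ and $\log(\|\og_n\|/\rho_1(\og_n))\le N(\og_n)$.

The events $R_n(w)>n/2$ are exponentially rare, uniformly in $w$. It therefore suffices to show that $\PP(\Sigma>t)\le\zeta(t)$ for a suitable choice of the constants in $\zeta$.

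Let $t\ge2D$. If $\Sigma>t$, then $T=k$ for some $1\le k\le n/2+1$, and $N(\gamma_j)>t/(4k)$ for one of the at most $2k$ indices $j\in I_k$. Since $T=k$ implies $R_n(w)>k-1$, Lemma~\ref{lem:trace} gives
\[
\PP(\Sigma>t)\le\sum_{k\ge1}2kCe^{-\beta(k-1)}\,\PP\big(N(\gamma_0)>t/(4k)\big).
\]
Taking $4k$ as the summation index and changing $C$ and $\beta$, we bound this by $\zeta(t)$. Finally, $N(\gamma_0)$ is not almost surely zero, because $\sigma(\og_m)<1$ with positive probability. Hence $\zeta(2D)>0$, and after increasing $C$ we have $\zeta\ge1$ on $[0,2D]$.
\end{proof}

\subsection{Exponential contraction and the limit line}

Put $X_{i,j}:=-\log\sigma(\gamma_{i,j})\in[0,+\infty]$, and
\[
\lambda:=\sup\{\alpha:\text{the events }X_{0,n}\le\alpha n\text{ are exponentially rare}\}.
\]
Apply Theorem~\ref{th:split} to all the marked blocks of $[0,n)$. If there are $r$ of them, then $\EE(\sigma(\og_n)\mid\MM)\le\sum_{J_0}4^{-|J_0|}4^{-(r-|J_0|)}=2^{-r}$. Hence
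\[
\EE(\sigma(\og_n))\le(1-p/2)^{\lfloor n/m\rfloor},
\]
and $\lambda>0$ by Markov's inequality. In particular $\sigma(\og_n)\to0$ almost surely. We will see in Paragraph~\ref{sec:sharp} that $\lambda=\lambda_{1,2}$.

\begin{Lem}[Limit line]\label{lem:line}
The lines $U(\og_n)$ converge almost surely to a line $\ell^\infty$. For each $\alpha<\lambda$, the events
\[
\og_nb\ne0\quad\text{and}\quad\dist(U(\og_nb),\ell^\infty)\ge e^{-\alpha n}
\]
are exponentially rare, uniformly in $b\in E\cup\End(E)$.
\end{Lem}

\begin{proof}
We may assume that $\alpha>0$. Choose $\alpha'<\lambda$ and $\eta\in(0,1)$ with $\alpha'(1-\eta)>\alpha$. Outside exponentially rare events, $\sigma(\og_k)\le e^{-\alpha'k}$ for all $k\ge(1-\eta)n$. By Lemma~\ref{lem:onecut}, except with probability at most $(1-3p/4)^{\eta n/m-2}$, some marked block $[k,k+m)$ with $k\ge(1-\eta)n$ splits both $\og_n$ and $\og_nb$. If $\og_nb\neq0$, then \eqref{eq:U} shows that $U(\og_n)$ and $U(\og_nb)$ are both within $2d^2\eps^{-2}\sigma(\og_k)$ of $U(\og_k)$. Therefore the events
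\begin{equation}\label{eq:cauchy}
\og_nb\ne0\quad\text{and}\quad\dist(U(\og_nb),U(\og_n))\ge e^{-\alpha n}
\end{equation}
are exponentially rare, uniformly in $b$.

As $\gamma_n$ is independent of $\og_n$, we may take $b=\gamma_n$. So, outside exponentially rare events, $\dist(U(\og_{k+1}),U(\og_k))<e^{-\alpha k}$ for all $k\ge n$. This gives the almost sure convergence, and $\dist(U(\og_n),\ell^\infty)\le e^{-\alpha n}/(1-e^{-\alpha})$ outside these events. Combine this with \eqref{eq:cauchy}. The constant factor is harmless because $\alpha<\lambda$ is arbitrary.
\end{proof}

\subsection{Law of large numbers for the singular gap}

For $g\in\End(E)$ and $k\in\ZZ$, define the random numbers
\[
\psi(g):=\inf_{j\ge0}\frac{\|g\gamma_{0,j}\|}{\|\gamma_{0,j}\|},\qquad
\chi_k:=\inf_{i\le k\le j}\frac{\|\gamma_{i,j}\|}{\|\gamma_{i,k}\|\|\gamma_{k,j}\|}.
\]

\begin{Lem}[Alignment at all times]\label{lem:forever}
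\leavevmode
\begin{enumerate}
\item\label{f:psi} There is $\theta>0$ such that $\PP(\psi(g)\ge\theta\|g\|)\ge\theta$ for all $g\in\End(E)$.
\item\label{f:chi} Almost surely, $\PP(\chi_0>0\mid\gamma_0,\gamma_1,\dots)>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K$ be the closure of the set of norm one multiples of the $\gamma_{0,j}$, $j\ge0$. It is compact. Since $\sigma(\gamma_{0,j})\to0$ and $U(\gamma_{0,j})\to\ell^\infty$, the limit points obtained as $j\to\infty$ have rank one and image $\ell^\infty$. The image of $\gamma_{0,j}$ contains $U(\gamma_{0,n})$ for all $n\ge j$, hence it contains $\ell^\infty$. So every element of $K$ has $\ell^\infty$ in its image.

Next, let $V$ be the smallest subspace that contains $\ell^\infty$ almost surely. We claim that $V=E$. The limit line $\ell'$ of $(\gamma_{1,j})_j$ has the law of $\ell^\infty$ and is independent of $\gamma_0$. Let $\pi$ be a limit point of the normalised $\gamma_{1,j}$. Then $\gamma_0\pi$ is either zero or a multiple of a limit point of the normalised $\gamma_{0,j}$. Thus $\gamma_0\ell'\subset\ell^\infty\subset V$. By minimality of $V$, we get $aV\subset V$ for $\nu$-almost every $a$, hence for every $a\in\supp\nu$. The claim follows from irreducibility.

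The function $\psi(g)=\min_{b\in K}\|gb\|$ is $1$-Lipschitz, and it is positive when $g\ell^\infty\neq0$. By the claim, for each $g$ of norm one there is $\theta_g>0$ with $\PP(\psi(g)\ge2\theta_g)\ge\theta_g$. Cover the unit sphere of $\End(E)$ by finitely many balls of centre $g$ and radius $\theta_g$. The smallest of their radii satisfies \eqref{f:psi}.

Now apply the first two paragraphs to the sequence ${}^t\gamma_{-1},{}^t\gamma_{-2},\dots$ We get a random line $[f]$ in $E^*$ and a compact set $K'$ that contains the normalised $\gamma_{i,0}$, $i\le0$, such that $f\in E^*a$ for all $a\in K'$. If $f$ does not vanish on $\ell^\infty$, then $ab\ne0$ for all $(a,b)\in K'\times K$, and $\chi_0>0$ by compactness. The line $[f]$ is independent of $(\gamma_k)_{k\ge0}$, and no proper subspace of $E^*$ contains it almost surely. This proves \eqref{f:chi}.
\end{proof}

\begin{Prop}\label{prop:as}
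The sequence $X_{0,n}/n$ converges almost surely to a constant $\lambda'\in[0,+\infty]$.
\end{Prop}

\begin{proof}
Decrease $\theta$ so that also $\PP(\chi_0\ge\theta)>0$, and put $D:=2\log(1/\theta)$. Call $k$ a \emph{cut time} if $\chi_k\ge\theta$. By Birkhoff's theorem there are almost surely negative cut times, and the first cut time $l(n)\ge n$ satisfies $l(n)/n\to1$. By \eqref{eq:sigma}, $X_{i,j}\ge X_{i,k}+X_{k,j}-D$ for every cut time $k\in[i,j]$.

Let $W_{i,j}$ be the maximum of $X_{k,l}$ over the cut times $i\le k\le l\le j$, or $0$ if there is none. Using the last inequality twice, and $X\ge0$, we find
\[
W_{i,j}\ge W_{i,n}+W_{n,j}-2D\quad(i\le n\le j),\qquad X_{0,n}\ge W_{0,n}-2D .
\]
Kingman's theorem applies to $2D-W_{0,n}$. It gives a constant $\lambda'\in[0,+\infty]$ such that, almost surely, $W_{k,n}/n\to\lambda'$ for every $k$. Hence $\liminf X_{0,n}/n\ge\lambda'$.

It remains to show that $\alpha\le\lambda'$ whenever $p_0:=\PP(\limsup X_{0,n}/n>\alpha)$ is positive. Fix $n_0$. The first $n\ge n_0$ with $X_{0,n}>\alpha n$ is a stopping time, which is finite with probability at least $p_0$. At that time, apply Lemma~\ref{lem:forever}\eqref{f:psi} to $g=\og_n$ and to the subsequent matrices. By \eqref{eq:sigma}, with conditional probability at least $\theta$,
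\begin{equation}\label{eq:stay}
X_{0,l}\ge\alpha n-D\quad\text{for all }l\ge n.
\end{equation}
Letting $n_0\to\infty$, we see that \eqref{eq:stay} holds for infinitely many $n$ with probability at least $\theta p_0$. This event depends only on $(\gamma_k)_{k\ge0}$. By Lemma~\ref{lem:forever}\eqref{f:chi}, its intersection with $\{\chi_0>0\}$ has positive probability. On that intersection, fix a cut time $k\le0$. For infinitely many $n$, \eqref{eq:sigma} gives
\[
W_{k,l(n)}\ge X_{k,l(n)}\ge X_{0,l(n)}+2\log\chi_0\ge\alpha n-D+2\log\chi_0 .
\]
Dividing by $l(n)$, we obtain $\lambda'\ge\alpha$.
\end{proof}

\subsection{Large deviations up to the escape speed}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
We know that $\lambda>0$, and $\lambda\le\lambda'$ by the Borel--Cantelli lemma. We show that $\lambda\ge\lambda'$, and the theorem follows with $\lambda_{1,2}:=\lambda=\lambda'$.

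Let $0<\alpha<\alpha'<\lambda'$. Choose $\eta>0$ with $\alpha'(1-3\eta)>\alpha(1+\eta)$, and mark the blocks with a parameter $q$ such that $q^\eta\le1/4$. By Proposition~\ref{prop:as}, there is a multiple $L$ of $m$ so large that
\[
m/p<\eta L\quad\text{and}\quad\PP(\exists t\ge L,\ X_{0,t}<\alpha't)<\eta .
\]
Choose marked blocks one after the other. Each is the first marked block that starts at least $L$ steps after the end of the previous one, or after time $0$ for the first one. This choice depends only on $\MM$, and it cuts the sequence as $w_0h_1w_1h_2\cdots$. The segments $w_{i-1}h_i$ are i.i.d. Their length is $L$ plus $m$ times a geometric variable of mean $1/p$. Since $w_0=\og_t$ for some $t\ge L$, we have $\PP(\sigma(w_i)>e^{-\alpha'L})<\eta$.

Let $r:=\lfloor n/((1+\eta)L)\rfloor$. Outside exponentially rare events:
\begin{itemize}
\item the first $r$ segments lie in $[0,n)$, by Chernoff's bound;
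\item at most $\eta r$ indices $i<r$ have $\sigma(w_i)>e^{-\alpha'L}$, by Chernoff's bound;
\item the set $J$ given by Theorem~\ref{th:split} for the first $r$ chosen blocks omits at most $\eta r$ indices. Indeed, given $\MM$, the contrary has probability at most $2^rq^{\eta r}\le2^{-r}$.
\end{itemize}
Then at least $(1-3\eta)r-1$ of the factors $\sigma(w_i)$ in \eqref{eq:J} are at most $e^{-\alpha'L}$. So $X_{0,n}\ge\alpha'L((1-3\eta)r-1)$, which exceeds $\alpha n$ for large $n$. Hence $\lambda\ge\alpha$.
\end{proof}

\subsection{Convergence of the image and of the dominant eigenline}

\begin{proof}[Proof of Theorem~\ref{th:image}]
Apply Lemma~\ref{lem:forever}\eqref{f:psi} to the transposed law and to $g=e_1{}^tv$. It shows that $\PP(\og_nv\neq0)$ is bounded below by a positive constant that depends neither on $n$ nor on $v\ne0$. Since $\lambda=\lambda_{1,2}$, Lemma~\ref{lem:line} with $b=v$ concludes the proof.
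\end{proof}

Theorems~\ref{th:lln} and~\ref{th:contraction} are now proved. We finish with the complement on eigenvalues.

\begin{proof}[Proof of Theorem~\ref{th:eigen}]
Choose $\alpha'<\lambda_{1,2}$ and $\eta\in(0,1/2)$ with $\alpha'':=\alpha'(1-2\eta)>\alpha$. By Lemma~\ref{lem:trace}, outside exponentially rare events, \eqref{eq:pair} holds with $w=\Id$ for some $k\le\eta n$ and $l\ge(1-\eta)n$. Put $A:=\gamma_{0,k}$, $Q:=\gamma_{k,l}$ and $B:=\gamma_{l,n}$. Almost surely $BA\neq0$, since for fixed $k$ and $l$ it has the law of $\og_{k+n-l}$. By Theorem~\ref{th:gap}, Lemma~\ref{lem:line} and a union bound over $(k,l)$, we may also assume that
\[
\sigma(Q)\le e^{-\alpha''n}\quad\text{and}\quad\dist(U(AQ),\ell^\infty)\le e^{-\alpha''n}.
\]

Write $\rho_i:=\rho_i(\og_n)=\rho_i(QBA)$ and $\kappa:=c/d$. By \eqref{eq:pair}, $\rho_1\ge\kappa\|Q\|\|BA\|>0$. Also $\rho_1\rho_2\le\|\wedge^2Q\|\|BA\|^2$. Hence $\rho_2/\rho_1\le\kappa^{-2}\sigma(Q)$, which is less than $e^{-\alpha n}$ for large $n$.

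Let $v$ span $\mathcal E^+(\og_n)$ and put $y:=Bv$. Then $[AQy]=[v]$ and $\|BAQy\|=\rho_1\|y\|$, so $\|Qy\|\ge\kappa\|Q\|\|y\|$. Let $x$ be the basis vector that defines $U(AQ)=[AQx]$. By \eqref{eq:pair}, $\|AQx\|\ge\kappa\|A\|\|Q\|$, and so $\|Qx\|\ge\kappa\|Q\|$. The two inequalities in \eqref{eq:dist} now give
\[
\dist(U(AQ),\mathcal E^+(\og_n))\le\kappa^{-1}\dist([Qx],[Qy])\le\kappa^{-3}\sigma(Q).
\]
Thus $\dist(\mathcal E^+(\og_n),\ell^\infty)\le(1+\kappa^{-3})e^{-\alpha''n}<e^{-\alpha n}$ for large $n$.
\end{proof}

\end{document}
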